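\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Triangulations, Flips, and Sch\"onhardt Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the smallest number of flips that a triangulation of a point configuration can admit.
Every triangulation of $n$ points in the plane has at least $n-3$ flips, and every regular triangulation of $n$ points in $\R^3$ has at least $n-4$.
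In 2000, Santos constructed triangulations with $O(\sqrt n)$ flips in dimension three and with a bounded number of flips in dimension four.
We prove that the number of flips can already be bounded in dimension three.
For every $n\geq 11$, we construct $n$ points in general position in $\R^3$ and a triangulation that uses all of them and admits exactly five flips.
The construction also realizes every number of flips between $5$ and $n-6$.
\end{abstract}

\maketitle

\section{Introduction}

Around 1990, Gel'fand, Kapranov, and Zelevinsky~\cite{GKZ} associated to each configuration of $n$ points spanning $\R^d$ a polytope of dimension $n-d-1$, called its \emph{secondary polytope}.
The vertices of this polytope are the regular triangulations of the configuration, and its edges are local modifications known as \emph{flips}.
It follows that a regular triangulation admits at least $n-d-1$ flips.
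Flips have since become a basic tool in polyhedral combinatorics, computational geometry, and toric geometry; see the monograph~\cite{DRS} and the survey~\cite{SantosICM}.

For some families of polytopes, the dimension of the secondary polytope appears to give the number of flips exactly.
Von Bell, Braun, Hanely, Serhiyenko, Vega, Vindas-Mel\'endez, and Yip~\cite[Theorem~5.1]{Snakes} proved this for the canonical triangulations of certain order polytopes arising from generalized snake posets, and their Conjectures~6.1 and~6.4 together predict it for all triangulations of those polytopes.
Behind such statements lies a general question: does a large secondary polytope force every triangulation to have many flips?

De Loera, Santos, and Urrutia~\cite{DSU} showed that in the plane it does, since every triangulation of $n$ points has at least $n-3$ flips.
For points in general position, Wagner and Welzl~\cite{WW} strengthened this by proving that the flip graph is $(n-3)$-connected.
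In $\R^3$, the bound $n-4$ holds for points in convex and general position but fails for other configurations~\cite{DSU}.
Santos~\cite{SantosFew} then constructed, for every even $r$, a three-dimensional triangulation with $r^2+2r+2$ vertices and $4r-3$ flips, as well as four-dimensional triangulations with arbitrarily many vertices and a bounded number of flips.
In higher dimensions there are also disconnected flip graphs.
Examples are due to Santos in dimension six, where he found a triangulation with no flips~\cite{SantosNone}, to Santos in dimension five~\cite{SantosHilbert}, and to Fujino and Sato in dimension four~\cite{FS}.
In dimension three, to our knowledge, the upper bound $O(\sqrt n)$ has not been improved, and it was not known whether the number of flips must tend to infinity with $n$.

We show that it need not.
Our main result, Theorem~\ref{thm:five}, states that for every $n\geq 11$ there is a triangulation of $n$ points in general position in $\R^3$ that uses every point and has exactly five flips.
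Hence three is the first dimension in which the number of flips can remain bounded, see Corollary~\ref{cor:threshold}.
We do not decide whether five can be lowered to zero.

The examples belong to a family of simplicial balls that we call Sch\"onhardt towers.
We begin with the classical six-vertex triangulation of a triangle that underlies Sch\"onhardt's polyhedron~\cite{Schoenhardt}, move its three interior vertices forward one at a time, and record the four tetrahedra swept out by each move.
The use of many layers with flips only near the ends goes back to the four-dimensional examples of~\cite{SantosFew}.
What makes it possible in dimension three is that every move can be aimed so that one of its four tetrahedra is almost a planar convex quadrilateral.
None of the four triangles of such a tetrahedron can be flipped.
Theorem~\ref{thm:classification} lists all the flips of the resulting triangulations.

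Section~\ref{sec:background} collects the facts about flips and walls that we need.
Section~\ref{sec:towers} defines Sch\"onhardt towers and gives their coordinates, and Section~\ref{sec:walls} determines the signs in the relations at their walls.
The main theorems are stated and proved in Section~\ref{sec:flips}.
Section~\ref{sec:future} lists some open questions.

\section{Background and Notation}\label{sec:background}

\subsection{Triangulations and flips}
Our terminology follows De Loera, Rambau, and Santos~\cite{DRS}.
A \emph{triangulation} of a finite set $\bA\subset\R^d$ is a geometric simplicial complex with vertices in $\bA$ whose union is $\operatorname{conv}(\bA)$.
It is \emph{full} if every point of $\bA$ is a vertex.
We write $xyz$ for the simplex with vertices $x,y,z$, and similarly for other simplices.

A set $\bA\subset\R^3$ is in \emph{general position} if any four of its points are affinely independent.
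In that case its circuits are its five-element subsets $Z$, and the signs of the affine dependence on $Z$ give a partition $(Z_+,Z_-)$ into two nonempty parts.
The definition of a flip~\cite[Theorem~4.4.1]{DRS} then takes the following form.

\begin{definition}\label{def:flip}
Let $\cT$ be a triangulation of a set $\bA\subset\R^3$ in general position, and let $(Z_+,Z_-)$ be an oriented circuit such that $Z\smallsetminus\{z\}\in\cT$ for every $z\in Z_+$.
Replacing these tetrahedra by the tetrahedra $Z\smallsetminus\{z\}$ with $z\in Z_-$ is called a \emph{flip}.
The \emph{flip graph} of $\bA$ has the triangulations of $\bA$ as vertices and the flips as edges.
\end{definition}

Thus a flip exchanges $j$ tetrahedra for $5-j$ others, where $1\leq j\leq 4$.
We count flips of all four kinds, including those that insert or delete a vertex.

\subsection{Walls}
We work in homogeneous coordinates.
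A point $x\in\R^3$ is identified with $(x,1)\in\R^4$, a direction $u\in\R^3$ with $(u,0)$, and an affine function on $\R^3$ with the corresponding linear functional on $\R^4$.
Let $[w,x,y,z]$ denote the alternating multilinear form on $\R^4$ whose value at four points of $\R^3$ is $\det(x-w,y-w,z-w)$.

\begin{definition}
Let $\cK$ be a pure three-dimensional simplicial complex whose vertices have been assigned vectors in $\R^4$.
A \emph{wall} is a triangle $xyz$ contained in exactly two tetrahedra $xyzs$ and $xyzt$.
We call $s$ and $t$ its \emph{apexes}.
The wall is \emph{proper} if $[x,y,z,s]\,[x,y,z,t]<0$.
A proper wall has a \emph{wall relation}
\begin{equation}\label{eq:wall}
\sigma s+\tau t=\alpha x+\beta y+\gamma z,\qquad \sigma,\tau>0,
\end{equation}
which is unique up to a positive factor.
It is \emph{convex} if $\alpha,\beta,\gamma$ are all positive, and \emph{blocked} if at least one of them is negative.
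\end{definition}

For points of $\R^3$, a proper wall is convex exactly when the segment $st$ meets the relative interior of $xyz$.
By Cramer's rule, the properties of being proper, convex, or blocked are preserved under small perturbations of the vectors.
They are also preserved when the vectors are multiplied by positive scalars.

\begin{lemma}\label{lem:tests}
A proper wall $xyz$ with apexes $s,t$ is blocked in each of the following situations.
\begin{enumerate}
\item[(a)] Some linear functional is negative at $s,t$ and positive at $x,y,z$.
\item[(b)] $[x,y,s,z]\,[x,y,s,t]<0$.
\item[(c)] $[z,s,t,x]\,[z,s,t,y]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the functional to \eqref{eq:wall}.
For (b), applying $[x,y,s,\cdot\,]$ gives $\tau[x,y,s,t]=\gamma[x,y,s,z]$, so $\gamma<0$.
For (c), applying $[z,s,t,\cdot\,]$ shows that $\alpha$ and $\beta$ have opposite signs or are both zero.
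They are not both zero, because $z,s,t$ are linearly independent.
\end{proof}

The next lemma is a standard criterion, see~\cite[Section~4.5]{DRS}.
We include the short argument available in general position, which also appears in~\cite[Proposition~3.1]{FS}.

\begin{lemma}\label{lem:criterion}
Let $\bA\subset\R^3$ be in general position, with convex hull a tetrahedron $\Delta$.
Let $\cK$ be a pure three-dimensional abstract simplicial complex on $\bA$.
Suppose that each facet of $\Delta$ lies in exactly one tetrahedron of $\cK$, and that every other triangle of $\cK$ is a proper wall.
Then $\cK$ is a triangulation of $\bA$.
\end{lemma}

\begin{proof}
Move a point along a generic path and count the tetrahedra of $\cK$ that contain it.
The count does not change at a proper wall, and it rises from $0$ to $1$ when the point enters $\Delta$.
Hence the tetrahedra cover $\Delta$ and have disjoint interiors.
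Any two of them are therefore weakly separated by a plane.
The points of $\bA$ on this plane are affinely independent, so the two tetrahedra meet in the convex hull of their common vertices.
\end{proof}

\begin{lemma}\label{lem:flips}
Let $\cT$ be a full triangulation of a set $\bA\subset\R^3$ in general position.
\begin{enumerate}
\item[(a)] Two distinct convex walls of $\cT$ cannot have the same pair of apexes.
\item[(b)] If no wall has its two apexes joined by an edge of $\cT$, then the flips of $\cT$ are in bijection with its convex walls.
\end{enumerate}
\end{lemma}

\begin{proof}
If $xyz$ is convex with apexes $s,t$, then the open segment $st$ consists of one relative interior point of $xyz$ and of interior points of $xyzs$ and $xyzt$.
It meets no other triangle of $\cT$, which proves (a).

For (b), consider a flip as in Definition~\ref{def:flip}.
If $|Z_+|=1$, then a point of $\bA$ lies in the interior of a tetrahedron of $\cT$, which is impossible because $\cT$ is full.
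If $Z_+$ contains three points $r,s,t$, then $Z\smallsetminus\{s,t\}$ is a wall with apexes $s,t$, and these are joined in the tetrahedron $Z\smallsetminus\{r\}$.
This contradicts the hypothesis.
Hence $Z_+=\{s,t\}$, and $Z_-$ is a convex wall with apexes $s,t$.
Conversely, each convex wall gives exactly one flip of this kind.
\end{proof}

\section{Sch\"onhardt towers}\label{sec:towers}

\subsection{The simplicial complex}
Consider six vertices $p_i,a_i$, with subscripts taken modulo three.
Let $D$ be the disk formed by the seven oriented triangles
\[
M=(p_0,p_1,p_2),\qquad S_i=(p_i,p_{i+2},a_i),\qquad O_i=(p_i,a_i,a_{i+1}),
\]
which we call the \emph{middle}, \emph{side}, and \emph{outer} triangles.
See Figure~\ref{fig:disk}.
The two triangles at each interior edge traverse that edge in opposite directions.
Adding the triangle $a_0a_1a_2$ turns $D$ into the boundary of an octahedron, whose pairs of opposite vertices are $\{p_i,a_{i+2}\}$.
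The vertex $p_i$ lies in the four triangles $M,S_i,S_{i+1},O_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\coordinate (a0) at (90:3.2);
\coordinate (a1) at (210:3.2);
\coordinate (a2) at (330:3.2);
\coordinate (p0) at (150:.8);
\coordinate (p1) at (270:.8);
\coordinate (p2) at (30:.8);
\fill[blue!12] (a0)--(a1)--(p1)--(p2)--cycle;
\draw[thick] (a0)--(a1)--(a2)--cycle;
\draw[thick] (p0)--(p1)--(p2)--cycle;
\draw[thick] (a0)--(p0)--(a1)--(p1)--(a2)--(p2)--cycle;
\foreach \x in {a0,a1,a2,p0,p1,p2} \fill (\x) circle (2pt);
\node[above] at (a0) {$a_0$};
\node[left] at (a1) {$a_1$};
\node[right] at (a2) {$a_2$};
\node at (150:1.12) {$p_0$};
\node at (270:1.1) {$p_1$};
\node at (30:1.12) {$p_2$};
\node at (0,0) {\small $M$};
\node at (90:1.1) {\small $S_0$};
\node at (210:1.1) {\small $S_1$};
\node at (330:1.1) {\small $S_2$};
\node at (176:1.5) {\small $O_0$};
\node at (296:1.5) {\small $O_1$};
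\node at (56:1.5) {\small $O_2$};
\end{tikzpicture}
\caption{The disk $D$, with the four triangles containing $p_0$ shaded.}
\label{fig:disk}
\end{figure}

Fix $N\geq 3$ and take vertices $v_0,v_1,\ldots,v_{N+2}$, whose subscripts are ordinary integers.
For $0\leq k\leq N$, let $D_k$ be the copy of $D$ in which $p_k,p_{k+1},p_{k+2}$ are replaced by $v_k,v_{k+1},v_{k+2}$.
Thus $D_{k+1}$ is obtained from $D_k$ by replacing $v_k$ with $v_{k+3}$.

\begin{definition}\label{def:tower}
The \emph{Sch\"onhardt tower} $\cT_N$ is the simplicial complex on the $N+8$ vertices
\[
a_0,\ a_1,\ a_2,\ b,\ c,\ v_0,\ldots,v_{N+2}
\]
generated by the following tetrahedra:
\begin{itemize}
\item the cones from $b$ over the seven triangles of $D_0$;
\item for $0\leq k<N$, the cones from $v_{k+3}$ over the four triangles of $D_k$ containing $v_k$;
\item the cones from $c$ over the seven triangles of $D_N$, and the tetrahedron $ca_0a_1a_2$.
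\end{itemize}
\end{definition}

\begin{example}
The four tetrahedra between $D_0$ and $D_1$ are
\[
v_0v_3v_1v_2,\qquad v_0v_3v_2a_0,\qquad v_0v_3a_0a_1,\qquad v_0v_3a_1v_1.
\]
The smallest tower $\cT_3$ has $11$ vertices and $27$ tetrahedra.
In general $\cT_N$ has $4N+15$ tetrahedra.
\end{example}

Each of the four triangles on the vertices $b,a_0,a_1,a_2$ lies in exactly one tetrahedron of $\cT_N$.
All other triangles are walls, and they are of four types.
\begin{itemize}
\item A \emph{horizontal wall} is a triangle of some $D_k$.
Its \emph{lower apex} is $b$ if it belongs to $D_0$, and otherwise it is the vertex that was replaced when the triangle appeared.
Its \emph{upper apex} is $c$ if it belongs to $D_N$, and otherwise it is the vertex that is introduced when the triangle disappears.
\item A \emph{vertical wall} is a triangle $v_kv_{k+3}z$, where $0\leq k<N$ and $v_kz$ is an edge of $D_k$.
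\item A \emph{bottom wall} is the cone from $b$ over an interior edge of $D_0$.
\item A \emph{top wall} is the cone from $c$ over an edge of $D_N$.
\end{itemize}
A wall of one of the last three types is a cone over an edge of an octahedron, and its apexes are a pair of opposite vertices of that octahedron.

\begin{lemma}\label{lem:nonadjacent}
No wall of $\cT_N$ has its apexes joined by an edge of $\cT_N$.
\end{lemma}

\begin{proof}
The apexes of a wall that is not horizontal have the form $v_j,a_{j+2}$, and no tetrahedron contains such a pair.
For a triangle of $D_k$, the lower apex is $b$ or a vertex $v_j$ with $j<k$, and the upper apex is $c$ or a vertex $v_l$ with $l>k+2$.
Now $v_jv_l$ is an edge only if $|l-j|\leq 3$, the pair $bv_l$ is an edge only if $l\leq 2$, the pair $v_jc$ is an edge only if $j\geq N$, and $bc$ is not an edge.
\end{proof}

\subsection{Coordinates}\label{sec:coordinates}
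Let $e_0,e_1,e_2$ be the standard basis of $\R^3$ and let $x_0,x_1,x_2$ be the coordinate functions, with subscripts modulo three.
We abbreviate
\[
(\alpha,\beta,\gamma)_i:=\alpha e_i+\beta e_{i+1}+\gamma e_{i+2}.
\]
Define three points $P_i=(0,3,1)_i$, so that $P_{i+1}=(1,0,3)_i$ and $P_{i+2}=(3,1,0)_i$.

Fix distinct real numbers $m_0,\ldots,m_{N-1}$ in the open interval $(7/3,3)$, and let $\eps>0$ and $\eta\geq 0$ be parameters.
For the moment we put the vertices $a_i$ at infinity, and we set
\[
a_i=(e_i,0)\in\R^4,\qquad b=(-16,-9,-30)_0,\qquad v_0=P_0,\quad v_1=P_1,\quad v_2=P_2.
\]
It is convenient to write $v_{N+3}:=c$.
The remaining vertices are the points defined by
\begin{equation}\label{eq:recursion}
v_{k+3}+\eps_kv_{k+2}=(1+\eps_k)v_k+\mu_ka_k+\eta a_{k+2}\qquad(0\leq k\leq N),
\end{equation}
where
\[
(\eps_k,\mu_k)=\bigl(\eps,\ \eps(m_k+3)\bigr)\quad\text{for }k<N,\qquad (\eps_N,\mu_N)=(2,10).
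\]
When $\eta=0$, equation \eqref{eq:recursion} is a linear dependence among the vertices of the tetrahedron
\[
F_k:=v_kv_{k+2}v_{k+3}a_k,
\]
with two positive terms on each side.
We call $F_0,\ldots,F_N$ the \emph{flat tetrahedra} of $\cT_N$.
No two of them share a triangle, since they have at most two vertices in common.
The only purpose of $\eta$ is to give them positive volume.

Suppose that $\eta=0$, and for $k<N$ let
\[
u_k:=\frac{v_{k+3}-v_k}{\eps}=v_k-v_{k+2}+(m_k+3)a_k.
\]
By induction on $k$, as $\eps\to0$ we have
\begin{equation}\label{eq:limits}
v_k\to P_k\quad(k\leq N+2),\qquad u_k\to(m_k,2,1)_k\quad (k<N),\qquad c\to C,
\end{equation}
where
\[
C=(4,7,3)_N=(7,3,4)_{N+1}=(3,4,7)_{N+2}.
\]
In particular, all the disks $D_k$ converge to the disk with $p_i=P_i$.
For the oriented triangles of this limiting disk, a direct computation gives
\begin{equation}\label{eq:planes}
\begin{aligned}
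[M,x]&=7(x_0+x_1+x_2-4),\\
[S_i,x]&=g_i(x):=1-x_{i+1}+2x_{i+2},\\
[O_i,x]&=x_{i+2}-1.
\end{aligned}
\end{equation}

We say that a statement holds \emph{for small parameters} if, for every sufficiently small $\eps>0$, it holds for all sufficiently small $\eta>0$.
The bounds may depend on $N$ and the $m_k$, and the bound on $\eta$ may depend on $\eps$.
Since the vertices depend continuously on the parameters, a strict inequality holds for small parameters as soon as it holds for $\eta=0$ and all small $\eps>0$.

\begin{lemma}\label{lem:proper}
For small parameters, every wall of $\cT_N$ is proper.
For $\eta=0$ and small $\eps>0$, every tetrahedron other than $F_0,\ldots,F_N$ has linearly independent vertices, and every wall between two such tetrahedra is proper.
\end{lemma}

\begin{proof}
For an oriented triangle $T$ as in Definition~\ref{def:tower}, orient the cone over $T$ as $-(T,b)$, $(T,v_{k+3})$, or $(T,c)$, according to its apex.
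Orient the last tetrahedron as $(c,a_0,a_1,a_2)$.
The two tetrahedra at any wall induce opposite orientations on it.
Indeed, at a horizontal wall $T$ with lower apex $s$ and upper apex $t$ they are $-(T,s)$ and $(T,t)$.
At any other wall they are cones from a common vertex over two coherently oriented triangles of an octahedron.
A wall is therefore proper if both of its oriented tetrahedra have positive bracket, and it remains to compute these signs.

Let $\eta=0$.
All the functions in \eqref{eq:planes} are negative at $b$.
This is clear for $M$ and $O_i$, and
\begin{equation}\label{eq:gb}
g_0(b)=-50,\qquad g_1(b)=g_2(b)=-1.
\end{equation}
So the tetrahedra containing $b$ are positive.

If $k<N$ and $T$ is a triangle of $D_k$ containing $v_k$, then $[T,v_{k+3}]=\eps[T,u_k]$.
For $T=M$, $S_{k+1}$, and $O_k$, the limits of $[T,u_k]$ are $7(m_k+3)$, $2m_k-1$, and $1$, respectively.
These three tetrahedra are thus positive for small $\eps$.
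The cone over $S_k$ is $F_k$.

At $C$, the functions $[M,\cdot\,]$ and $[O_i,\cdot\,]$ are positive, and $g_{N+1}(C)=6$ and $g_{N+2}(C)=11$.
Also $[c,a_0,a_1,a_2]=1$.
This accounts for every tetrahedron containing $c$ except the cone over $S_N$, which is $F_N$.

Finally, let $\eta>0$.
By \eqref{eq:recursion}, the bracket of $F_k$ is
\[
[v_k,v_{k+2},a_k,v_{k+3}]=\eta\,[v_k,v_{k+2},a_k,a_{k+2}].
\]
By \eqref{eq:planes}, the last bracket is close to $2$ for small parameters, so $F_k$ is positive as well.
\end{proof}

\section{The wall relations of a tower}\label{sec:walls}

Throughout this section $\cT_N$ has the coordinates of Subsection~\ref{sec:coordinates}, and each lemma is asserted for small parameters.
We begin with the walls that are not horizontal.

\begin{lemma}\label{lem:vertical}
Every vertical wall and every top wall is blocked.
\end{lemma}

\begin{proof}
Let $v_kv_{k+3}z$ be a vertical wall with apexes $s,t$.
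Then $v_kzs$ and $v_kzt$ are adjacent triangles of $D_k$.
The seven planes in \eqref{eq:planes} are distinct, so the limits of $z,s,t,v_k$ are linearly independent.
Since $v_k$ and $v_{k+3}$ have the same limit, the brackets $[z,s,t,v_k]$ and $[z,s,t,v_{k+3}]$ have the same nonzero limit.
Lemma~\ref{lem:tests}(c) applies.

In the limit, a top wall has apexes $P_i,a_{i+2}$ for some $i$, and its vertices are among $C$, $P_{i+1}$, $P_{i+2}$, $a_i$, $a_{i+1}$.
The functional $\psi=10x_i+x_{i+1}-x_{i+2}-5$ takes the following values.
\[
\begin{array}{c|cc|ccccc}
 &P_i&a_{i+2}&P_{i+1}&P_{i+2}&a_i&a_{i+1}&C\\ \hline
\psi&-3&-1&2&26&10&1&22,\ 39,\text{ or }64
\end{array}
\]
These signs persist for small parameters, and Lemma~\ref{lem:tests}(a) applies.
\end{proof}

\begin{lemma}\label{lem:bottom}
The bottom walls $bv_0a_0$, $bv_1a_1$, and $bv_2a_2$ are convex.
Every other bottom wall has the same apexes as one of these three.
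\end{lemma}

\begin{proof}
The wall $bP_{i+1}a_{i+1}$ has apexes $P_i$ and $a_{i+2}$.
Write $b_j=x_j(b)<0$ and let $\alpha=1/(1-b_i)$, so that $0<\alpha<1$.
Comparing coordinates gives
\[
P_i-\alpha g_{i+1}(b)\,a_{i+2}=\alpha b+(1-\alpha)P_{i+1}+(3-\alpha b_{i+1})\,a_{i+1}.
\]
By \eqref{eq:gb}, all five coefficients are positive, so the wall is convex.
The second statement holds because the apexes of any bottom wall are one of the three pairs $\{P_i,a_{i+2}\}$.
\end{proof}

We turn to the horizontal walls.
Listing the triangles of $D_0,\ldots,D_N$ gives the following.
\[
\begin{array}{lll}
\text{side triangles:}& v_kv_{k+2}a_k\quad(0\leq k\leq N),& v_kv_{k+1}a_{k+1}\quad(0\leq k\leq N+1),\\
\text{middle triangles:}& v_kv_{k+1}v_{k+2}\quad(0\leq k\leq N),&\\
\text{outer triangles:}& v_ka_ka_{k+1}\quad(0\leq k\leq N+2).&
\end{array}
\]

\begin{lemma}\label{lem:side}
Every triangle of a flat tetrahedron is blocked.
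In particular, every side triangle other than $v_0v_1a_1$ and $v_1v_2a_2$ is blocked.
\end{lemma}

\begin{proof}
Let $t$ be a vertex of $F_k$, and let $s$ be the second apex of the wall $F_k\smallsetminus\{t\}$.
Set $\eta=0$.
Let $z$ be the vertex on the same side of \eqref{eq:recursion} as $t$, and let $x,y$ be the two vertices on the other side.
Solving for $t$ gives $t=\alpha x+\beta y-\gamma z$ with $\gamma>0$, and hence
\[
[x,y,s,t]=-\gamma\,[x,y,s,z].
\]
The tetrahedron $xyzs$ shares a triangle with $F_k$, so it is not one of the flat tetrahedra, and $[x,y,s,z]\neq0$ by Lemma~\ref{lem:proper}.
Thus the strict inequality of Lemma~\ref{lem:tests}(b) holds for $\eta=0$.
It continues to hold for small $\eta>0$, when the wall is proper, so the wall is blocked.

For the second statement, note that $v_kv_{k+2}a_k$ is a triangle of $F_k$, and that $v_kv_{k+1}a_{k+1}$ is a triangle of $F_{k-2}$ when $k\geq2$.
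\end{proof}

\begin{lemma}\label{lem:middle}
For $1\leq k\leq N$, the middle triangle $v_kv_{k+1}v_{k+2}$ is blocked.
\end{lemma}

\begin{proof}
Neither tetrahedron at this wall is flat, so by Lemma~\ref{lem:proper} it suffices to treat $\eta=0$.
The wall relation has the form
\[
\sigma v_{k-1}+\tau v_{k+3}=\alpha v_k+\beta v_{k+1}+\gamma v_{k+2}.
\]
The functional $\lambda=[v_k,v_{k+2},a_k,\cdot\,]$ vanishes at $v_k$ and $v_{k+2}$, and by \eqref{eq:recursion} also at $v_{k+3}$.
Since $v_{k-1}=v_{k+2}-\eps u_{k-1}$, applying $\lambda$ gives
\[
-\sigma\eps\,\lambda(u_{k-1})=\beta\,\lambda(v_{k+1}).
\]
As $\eps\to0$, we have $\lambda\to g_k$, so that $\lambda(u_{k-1})\to 2m_{k-1}-1>0$ and $\lambda(v_{k+1})\to 7$.
Therefore $\beta<0$.
\end{proof}

\begin{lemma}\label{lem:outer}
The outer triangle $v_ka_ka_{k+1}$ is convex if $k\in\{0,1\}$, or if $3\leq k\leq N-1$ and $m_k>m_{k-3}$.
In all other cases it is blocked.
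\end{lemma}

\begin{proof}
Again neither tetrahedron at the wall is flat, and we may take $\eta=0$.
The lower apex $s$ is $b$ for $k\leq2$ and $v_{k-3}$ otherwise.
The upper apex $t$ is $c$ for $k\geq N$ and $v_{k+3}$ otherwise.
In the wall relation
\begin{equation}\label{eq:outer}
\sigma s+\tau t=\alpha v_k+\beta a_k+\gamma a_{k+1},
\end{equation}
the homogenizing coordinate shows that $\alpha=\sigma+\tau>0$.
Hence
\[
\tau(t-v_k)-\sigma(v_k-s)=(\beta,\gamma,0)_k.
\]
By \eqref{eq:limits}, the incoming direction $v_k-s$ and the outgoing direction $t-v_k$ both have positive $x_{k+2}$-coordinate for small $\eps$.
Scale each of them to the form $(y,z,1)_k$ and call $(y,z)$ its \emph{slope}.
Then $(\beta,\gamma)$ is a positive multiple of the outgoing slope minus the incoming slope.
The limits of these slopes as $\eps\to0$ are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
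k&\text{incoming slope}&\text{outgoing slope}\\ \hline
0&(16/31,\ 12/31)&(m_0,\ 2)\\
1&(9/17,\ 33/17)&(m_1,\ 2)\\
2&(3,\ 19/10)&(m_2,\ 2)\\
3,\ldots,N-1&(m_{k-3},\ 2)&(m_k,\ 2)\\
N&(m_{N-3},\ 2)&(2,\ 2)\\
N+1&(m_{N-2},\ 2)&(7/3,\ 0)\\
N+2&(m_{N-1},\ 2)&(1/2,\ 1/6)
\end{array}
\]
Recall that every $m_j$ lies in $(7/3,3)$.
For small $\eps$ we obtain $\beta,\gamma>0$ when $k\in\{0,1\}$, and $\beta<0$ when $k=2$ or $k\geq N$.
When $3\leq k\leq N-1$, the sign of $\beta$ is that of $m_k-m_{k-3}$.

It remains to show that $\gamma>0$ in this last range.
The functional $\lambda=[v_{k-3},v_{k-1},a_k,\cdot\,]$ vanishes on all four vertices $v_{k-3},v_{k-1},v_k,a_k$ of $F_{k-3}$.
By \eqref{eq:recursion} and the identity $v_{k+2}=v_{k-1}+\eps u_{k-1}$, we have
\[
\lambda(v_{k+3})=-\eps\,\lambda(v_{k+2})=-\eps^2\lambda(u_{k-1}).
\]
Applying $\lambda$ to \eqref{eq:outer} therefore gives $-\tau\eps^2\lambda(u_{k-1})=\gamma\,\lambda(a_{k+1})$.
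Since $\lambda\to g_k$, we have $\lambda(u_{k-1})\to2m_{k-1}-1>0$ and $\lambda(a_{k+1})\to-1$.
Thus $\gamma>0$.
\end{proof}

\section{Flips of Sch\"onhardt towers}\label{sec:flips}

\subsection{Theorems on the number of flips}
Our first theorem realizes the tower in $\R^3$ and describes all of its flips.

\begin{theorem}\label{thm:classification}
Let $N\geq3$ and let $I\subseteq\{k: 3\leq k\leq N-1\}$.
There is a set of $N+8$ points in general position in $\R^3$, with convex hull a tetrahedron, of which $\cT_N$ is a full triangulation with exactly $5+|I|$ flips.
Each flip replaces two tetrahedra by three, and the walls removed by these flips are
\begin{equation}\label{eq:list}
bv_0a_0,\quad bv_1a_1,\quad bv_2a_2,\quad v_0a_0a_1,\quad v_1a_1a_2,\qquad\text{and}\qquad v_ka_ka_{k+1}\ \text{ for }k\in I.
\end{equation}
The configurations with these properties contain a nonempty open subset of $(\R^3)^{N+8}$.
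\end{theorem}

The case $I=\varnothing$ is our main result.

\begin{theorem}\label{thm:five}
For every $n\geq11$, there is a set of $n$ points with integer coordinates in general position in $\R^3$ that has a full triangulation with exactly five flips.
The same holds with five replaced by any integer $j$ with $5\leq j\leq n-6$.
\end{theorem}

The secondary polytope of such a set has dimension $n-4$, so none of these triangulations is regular.
Moreover, a graph with a vertex of degree five is not $6$-connected.
Hence the theorem of Wagner and Welzl~\cite{WW} has no three-dimensional analogue in which the connectivity tends to infinity with $n$.

Let $\varphi_d(n)$ denote the minimum number of flips over all triangulations of all sets of $n$ points affinely spanning $\R^d$, not necessarily in general position.

\begin{corollary}\label{cor:threshold}
For $d\geq3$ and $n\geq d+8$, we have $\varphi_d(n)\leq5$.
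Consequently, for $d\geq 2$, the function $\varphi_d$ is bounded if and only if $d\geq3$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:classification}}
Choose distinct numbers $m_0,\ldots,m_{N-1}\in(7/3,3)$, one after another, so that for $3\leq k\leq N-1$ we have $m_k>m_{k-3}$ exactly when $k\in I$.
Fix $\eps$, and then $\eta>0$, small enough that Lemma~\ref{lem:proper} and all the lemmas of Section~\ref{sec:walls} hold.
By \eqref{eq:limits} we may also assume that each coordinate of $c$ and of every $v_k$ exceeds the corresponding coordinate of $b$.
Equivalently, these vertices are linear combinations of $b,a_0,a_1,a_2$ with positive coefficients.

All these properties survive a small perturbation of the $N+8$ vectors in $\R^4$.
Perturb them so that any four are linearly independent and all have positive last coordinate, and then scale each to have last coordinate one.
The result is a set $\bA\subset\R^3$ in general position whose convex hull is the tetrahedron $ba_0a_1a_2$.
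Every wall of $\cT_N$ is still proper, and the walls found to be convex or blocked in Section~\ref{sec:walls} remain so.
The same is true for every configuration sufficiently close to $\bA$.

By Lemma~\ref{lem:criterion}, the complex $\cT_N$ is a triangulation of $\bA$, and it is full by construction.
By Lemmas~\ref{lem:nonadjacent} and~\ref{lem:flips}(b), its flips correspond to its convex walls.
The walls in \eqref{eq:list} are convex by Lemmas~\ref{lem:bottom} and~\ref{lem:outer}.
We check that there are no others.

Lemma~\ref{lem:vertical} excludes the vertical and top walls.
Lemmas~\ref{lem:bottom} and~\ref{lem:flips}(a) exclude the remaining bottom walls.
Lemmas~\ref{lem:side}, \ref{lem:middle}, and~\ref{lem:outer} exclude every horizontal wall not listed in \eqref{eq:list}, apart from
\[
v_0v_1v_2,\qquad v_0v_1a_1,\qquad v_1v_2a_2.
\]
The first two have apexes $b,v_3$, as does the convex wall $v_0a_0a_1$.
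The third has apexes $b,v_4$, as does the convex wall $v_1a_1a_2$.
By Lemma~\ref{lem:flips}(a), none of the three is convex.
\qed

\subsection{Proof of Theorem~\ref{thm:five} and Corollary~\ref{cor:threshold}}
Apply Theorem~\ref{thm:classification} with $N=n-8$ and $|I|=j-5$.
This is possible because $0\leq j-5\leq N-3$.
The open set of configurations given there contains one with rational coordinates, and a dilation makes the coordinates integers.
This proves Theorem~\ref{thm:five}.

Now add to a configuration $\bA$ one point outside its affine span.
The triangulations of the new configuration are the cones over the triangulations of $\bA$, and the new point belongs to no circuit, so the two flip graphs are isomorphic.
Doing this $d-3$ times, starting from $n-d+3\geq11$ points as in Theorem~\ref{thm:five}, gives $\varphi_d(n)\leq5$.
On the other hand, $\varphi_2(n)\geq n-3$ by De Loera, Santos, and Urrutia~\cite{DSU}.
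\qed

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:five} shows that $\varphi_3$ is bounded but does not determine its values.
When $I=\varnothing$, each of the five flips of a tower involves the vertex $b$, and no flip occurs at the end containing $c$.
The two ends differ because $c$ is an interior vertex, whereas the tetrahedra at $b$ must also fill the region up to the convex hull.
We have not found a way to close this second end without creating flips.

\begin{question}
Is there a set of at least five points in general position in $\R^3$ with a triangulation that admits no flips?
More generally, what is $\varphi_3(n)$ for large $n$?
\end{question}

In a tower, the vertices $a_0,a_1,a_2$ have degree growing with $N$, while all other degrees are bounded.
We do not know whether vertices of large degree are needed.

\begin{question}
Are there full triangulations in $\R^3$ with arbitrarily many vertices in which both the vertex degrees and the number of flips are bounded?
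\end{question}

Finally, the triangulations of order polytopes studied in~\cite{Snakes} are unimodular, whereas our construction depends on some tetrahedra being much thinner than their neighbors.

\begin{question}
Does the number of flips of a unimodular triangulation of a three-dimensional lattice polytope tend to infinity with the number of lattice points?
\end{question}

\end{document}
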